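\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[The Riemann Hypothesis Implies an Euler Product]{The Riemann Hypothesis Implies an Euler Product for Dirichlet Series of Hecke Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Dirichlet series with a functional equation of arbitrary degree. Suppose that each Hecke operator $U_p$ generates from $F$ a finite-dimensional space of series with functional equations of the same shape, and has no eigenvalue of modulus $\sqrt p$ there. We prove that if $F$ satisfies the Riemann hypothesis, even only on an unbounded sequence of intervals $[T,T+T^{\delta}]$, then $F$ is a Dirichlet polynomial times a polynomial Euler product. As an application, we find zeros off the critical line for linear combinations of $L$-functions with a common gamma factor, without assuming Selberg's orthonormality conjecture or the Ramanujan conjecture.
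\end{abstract}

\maketitle

\section{Introduction}

Davenport and Heilbronn proved in \cite{DH} that a Dirichlet series can satisfy a functional equation of Riemann's type and still have infinitely many zeros off its critical line. Their examples have no Euler product, and it is a long-standing belief that the Riemann hypothesis cannot hold without one (see \cite[Sections 3.1 and 10.25]{T} and \cite[Section 10]{F}). Conrey and Ghosh \cite{CG} confirmed this for the series attached to the square of Ramanujan's cusp form. Kaczorowski and Kulas \cite{KK}, and then Saias and Weingartner \cite{SW}, confirmed it for linear combinations of Dirichlet $L$-functions. In higher degree, Booker and Thorne obtained the following result.

\begin{thm}\cite[Theorem 1.2]{BT}\label{thm:BT}
Let $\pi_1,\dots,\pi_J$ be pairwise non-isomorphic unitary cuspidal automorphic representations of general linear groups over $\mathbb{Q}$ which satisfy the Ramanujan conjecture at all finite places. Let $P$ be a polynomial in $J$ variables whose coefficients are Dirichlet polynomials. Unless $P$ is a monomial, $P(L(s,\pi_1),\dots,L(s,\pi_J))$ has a zero with $\Re(s)>1$.
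\end{thm}

Righetti \cite{R} extended this to an axiomatic class of pairwise orthogonal Euler products. Under Selberg's orthonormality conjecture, his theorem covers the primitive functions in the Selberg class with polynomial Euler product.

Each of these results starts from an expression for the series in terms of Euler products that are known, or assumed, to be independent. Many series with a functional equation come with no such expression. The $L$-series of modular forms of half-integral weight, whose zeros were studied numerically by Yoshida \cite{Y}, are a standard example. What they do possess is an action of Hecke operators on finite-dimensional spaces. In this paper we show that such an action is enough to deduce the Euler product from the Riemann hypothesis.

Write $s=\sigma+it$, and fix a quotient of gamma factors
\[
\Delta(s)=\omega^{s}\prod_{j=1}^{\nu}\frac{\Gamma(\lambda_j(1-s)+\mu_j')}{\Gamma(\lambda_js+\mu_j)}\qquad(\nu\geq 0,\quad \omega,\lambda_j>0,\quad \mu_j,\mu_j'\in\mathbb{C}).
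\]
For $q\in\mathbb{N}$, let $\cF(\Delta,q)$ be the vector space of Dirichlet series $F(s)=\sum_{n\geq1}a(n)n^{-s}$, convergent in some half-plane, with the following two properties.
\begin{itemize}
\item[(F1)] $F$ continues meromorphically to $\mathbb{C}$, with polynomial growth in every vertical strip. It has finitely many poles, none of them on the line $\sigma=\frac12$.
\item[(F2)] There is a Dirichlet series $\widetilde F(s)=\sum_{n\geq 1}\tilde a(n)n^{-s}$, convergent in some half-plane, such that $F(s)=q^{-s}\Delta(s)\widetilde F(1-s)$ when $\sigma$ is sufficiently negative.
\end{itemize}
We assume no relation between $a(n)$ and $\tilde a(n)$, and no bound for them beyond polynomial growth. Note that
\begin{equation}\label{eq:level}
F\in\cF(\Delta,q)\quad\Longrightarrow\quad F,\ m^{-s}F\in\cF(\Delta,qm)\quad\text{for all }m\in\mathbb{N}.
\end{equation}

For a prime $p$, put $U_pF(s)=\sum_{n}a(pn)n^{-s}$, and let $V_p(F)$ be the span of $F,U_pF,U_p^2F,\dots$. We call $p$ a \emph{Hecke prime} for $F\in\cF(\Delta,q)$ if
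\begin{itemize}
\item[(H1)] $V_p(F)$ is finite-dimensional, and $U_p$ has no eigenvalue of modulus $\sqrt p$ on it;
\item[(H2)] $V_p(F)\subset\cF(\Delta,qp^c)$ for some integer $c\geq0$.
\end{itemize}
The dimension and the exponent $c$ may depend on $p$ in any way. We say that $F$ is of \emph{Hecke type} if every $V_p(F)$ is finite-dimensional and all but finitely many primes are Hecke primes for $F$. Our main result is the following.

\begin{thm}\label{main}
Let $F\in\cF(\Delta,q)$ be non-zero. Suppose that for some $\delta>0$ there are arbitrarily large $T$ such that all zeros of $F$ with $T\leq t\leq T+T^{\delta}$ lie on the line $\sigma=\frac12$. Then for all but finitely many Hecke primes $p$ we have
\begin{equation}\label{eq:split}
F(s)=\frac{1}{Q_p(p^{-s})}\sum_{p\nmid n}\frac{a(n)}{n^s},
\end{equation}
where $Q_p$ is a polynomial with $Q_p(0)=1$ and with no zeros in the disc $|z|\leq p^{-1/2}$.
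\end{thm}

For series of Hecke type this gives a dichotomy.

\begin{cor}\label{dichotomy}
Let $F\neq0$ be of Hecke type. Then at least one of the following holds.
\begin{itemize}
\item[(a)] $F(s)=P(s)\prod_pQ_p(p^{-s})^{-1}$, where $P$ is a Dirichlet polynomial and the $Q_p$ are polynomials with $Q_p(0)=1$.
\item[(b)] For every $\delta>0$ and every $T\geq T_0(F,\delta)$, the function $F$ has a zero with $\sigma\neq\frac12$ and $T\leq t\leq T+T^{\delta}$. In particular, it has at least $T^{1-o(1)}$ zeros off the critical line up to height $T$.
\end{itemize}
\end{cor}

\begin{remarks}
(i) Conditions (H1) and (H2) are necessary for the conclusion of Theorem \ref{main} at $p$. Unlike that conclusion, they are preserved under linear combinations. They hold at every prime for the $L$-series of any cusp form of integral or half-integral weight on $\Gamma_1(q)$. These facts are proved in Lemma \ref{examples}. The condition on eigenvalues is a weak form of the requirement $\theta<\frac12$ in Selberg's Euler product axiom.

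\noindent(ii) The finitely many exceptional primes do occur. The series
\[
1+\tfrac13\left(2^{\frac12-s}+3^{\frac12-s}\right)+6^{\frac12-s}\in\cF(1,6)
\]
does not satisfy \eqref{eq:split} at $2$ or $3$. All its zeros are on the critical line, since the equation $1+\frac13(x+y)+xy=0$ has no solution with $|x|,|y|<1$ or with $|x|,|y|>1$.

\noindent(iii) The zeros and poles of $\Delta$ lie in a horizontal strip. Thus the zeros in Corollary \ref{dichotomy}(b) are non-trivial, and they lie in a fixed vertical strip.

\noindent(iv) We make no claim about series which satisfy only (F1) and (F2), such as a general member of the extended Selberg class.
\end{remarks}

As an application, we remove the hypotheses on orthogonality and on the size of the coefficients from the known results on linear combinations, provided that the gamma factors agree.

\begin{thm}\label{combinations}
Let $J\geq2$, and let $L_j(s)=\prod_pQ_{j,p}(p^{-s})^{-1}\in\cF(\Delta,q)$ for $1\leq j\leq J$. Here the $Q_{j,p}$ are polynomials with $Q_{j,p}(0)=1$ which, for large $p$, have no zeros on $|z|=p^{-1/2}$. Suppose that any two of the $L_j$ have different Euler factors at infinitely many primes. Let $P_1,\dots,P_J$ be non-zero Dirichlet polynomials. Then $P_1L_1+\dots+P_JL_J$ has property {\rm (b)} of Corollary \ref{dichotomy}.
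\end{thm}

\begin{remark}
By strong multiplicity one \cite{MM}, Theorem \ref{combinations} applies to any distinct functions in the Selberg class with polynomial Euler products and a common gamma factor. By \cite{JS}, it also applies to the standard $L$-functions of distinct unitary cuspidal representations of $\mathrm{GL}_d(\mathbb{A}_{\mathbb{Q}})$ with a common archimedean component. Both statements are unconditional. When the hypotheses of \cite{BT} or \cite{R} are available, those papers give $\gg T$ zeros in $\sigma>1$ and need no common gamma factor.
\end{remark}

The proof of Theorem \ref{main} studies the quotient $G=D_pF/F$, where
\[
D_pF(s)=\sum_{n\geq1}v_p(n)a(n)n^{-s}.
\]
The residues of $G$ measure how the zeros of $F$ move when $p^{-s}$ is rotated and the other primes are held fixed. In Section \ref{sec:random} we replace $n^{-it}$ by a random multiplicative function, in the tradition of Bohr and Helson (see \cite{HLS}). We show that the random model inherits the absence of zeros, and deduce that $\Re G$ is bounded above to the right of the critical line. The residues of $G$ on that line are therefore real and of one sign. In Section \ref{sec:summation} we combine this with the functional equations to show that the residues define a positive measure whose spectrum contains only a fixed finite set of points in an interval of length about $2\log p$. The passage from zero-free polynomials to positive summation formulas goes back to Kurasov and Sarnak \cite{KS} (see also \cite{ACV}), and formulas weighted by residues appear in the work of Gon\c{c}alves \cite{G}. Our measures are all carried by the zeros of the single function $F$. In Section \ref{sec:main} we conclude that they vanish for large $p$, and this yields \eqref{eq:split}. Theorem \ref{combinations} is proved in Section \ref{sec:comb}.

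\subsection*{Conventions and Notation}
The letters $p$ and $\ell$ denote primes, and $v_p(r)$ is the $p$-adic valuation of a positive rational number $r$. For a Schwartz function $\psi$ we put $\widehat\psi(u)=\int\psi(t)e^{-iut}\,dt$. Implied constants may depend on $F$, $\delta$ and $p$, except where uniformity in $p$ is stated.

\section{Preliminary Results}\label{sec:prelim}

\subsection{Hecke Primes}
When a prime $p$ is fixed we write $w=p^{-s}$.

\begin{lem}\label{examples}
The following assertions hold.
\begin{itemize}
\item[(i)] Suppose that $F\in\cF(\Delta,q)$ satisfies \eqref{eq:split}, with $Q_p(0)=1$ and $Q_p(z)\neq0$ for $|z|=p^{-1/2}$. Then $p$ is a Hecke prime for $F$.
\item[(ii)] A Hecke prime for both $F_1,F_2\in\cF(\Delta,q)$ is a Hecke prime for $F_1+F_2$.
\item[(iii)] Let $\sum_nb(n)e^{2\pi inz}$ be a holomorphic cusp form of weight $k\in\frac12\mathbb{N}$ on $\Gamma_1(q)$, where $4\mid q$ if $k\notin\mathbb{N}$. Then every prime is a Hecke prime for $\sum_nb(n)n^{-s-(k-1)/2}$.
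\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume $F\neq0$. For a polynomial $R$ we have
\[
U_p\bigl(R(w)F\bigr)=\frac{R(w)-R(0)Q_p(w)}{w}\,F .
\]
Hence $V_p(F)\subset\{R(w)F:\deg R\leq\deg Q_p\}$, and (H2) follows from \eqref{eq:level}. An eigenvector $R(w)F$ with eigenvalue $\alpha$ satisfies $(1-\alpha w)R(w)=R(0)Q_p(w)$. So $\alpha=0$ or $Q_p(1/\alpha)=0$.

(ii) This follows from $V_p(F_1+F_2)\subset V_p(F_1)+V_p(F_2)$.

(iii) The operator $b(n)\mapsto b(pn)$ preserves the finite-dimensional space of cusp forms of weight $k$ on $\Gamma_1(qp)$; see \cite[Proposition 1.5]{Sh} for half-integral $k$. By the Mellin transform and the Fricke involution, the $L$-series of forms of level $q$ and $qp$ lie in $\cF(\Delta,q)$ and $\cF(\Delta,qp)$ respectively, with $\Delta(s)=(2\pi)^{2s}\Gamma(\frac{k+1}2-s)/\Gamma(\frac{k-1}2+s)$. Suppose that the series of a form $\varphi\neq0$ is an eigenvector with eigenvalue of modulus $\sqrt p$. Then $\Phi(z)=(\Im z)^{k/2}|\varphi(z)|$ satisfies
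\[
\Phi(z)\leq\frac1p\sum_{j=0}^{p-1}\Phi\Bigl(\frac{z+j}{p}\Bigr).
\]
If $\Phi$ attains its maximum at $z_0$, it therefore attains it at every $z_0/p^m$. This is impossible, since $\Phi(z_0/p^m)\to0$ by cuspidality at $0$.
\end{proof}

Let $\K$ be the field of fractions of the integral domain of formal Dirichlet series $\sum_{p\nmid n}b(n)n^{-s}$. We regard $F$ as the element
\[
F=\sum_{k\geq0}A_kw^k,\qquad A_k=\sum_{p\nmid n}a(p^kn)n^{-s}=U_p^kF-wU_p^{k+1}F,
\]
of $\K[[w]]$. Then $D_p$ is the derivation $w\,\frac{d}{dw}$.

\begin{lem}\label{rational}
Let $F\neq0$, and suppose that $V_p(F)$ is finite-dimensional. Then $F=N(w)/Q(w)$ for coprime polynomials $N\in\K[w]$ and $Q\in\mathbb{C}[w]$, where $Q(0)=1$ and the reciprocals of the zeros of $Q$ are eigenvalues of $U_p$ on $V_p(F)$. If $p$ is a Hecke prime, then
\[
Y:=Q(w)\,D_pF=wN'(w)-wQ'(w)F
\]
lies in $\cF(\Delta,qp^c)$ for some $c$.
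\end{lem}

\begin{proof}
Let $\chi(x)=\sum_{j\leq d}e_jx^j$ be the characteristic polynomial of $U_p$ on $V_p(F)$. Then $\sum_je_jA_{k+j}=0$ for all $k\geq0$, so $w^d\chi(1/w)F$ is a polynomial in $w$. Cancelling common factors $1-\alpha w$ gives $N$ and $Q$. The coefficients of $N$ are complex linear combinations of the $A_k$. Hence the last assertion follows from (H2) and \eqref{eq:level}.
\end{proof}

\subsection{Normalization}\label{sec:normal}
From here to the end of the proof of Theorem \ref{main}, we assume its hypotheses and replace $s$ by $s+\frac12$ in all our series. The critical line is now the imaginary axis. After decreasing $\delta$, we have $0<\delta<1$ and an unbounded set $\cT\subset[2,\infty)$ such that, for $T\in\cT$,
\begin{equation}\label{eq:window}
F\text{ has no poles, and no zeros with }\sigma\neq0,\text{ in the region }|t-T|\leq4T^{\delta}.
\end{equation}
For a Hecke prime $p$, the polynomial $Q$ of Lemma \ref{rational} has no zeros on $|w|=1$, and $Y$ has no poles on the imaginary axis. Dividing the functional equation of $Y$ by that of $F$ gives
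\begin{equation}\label{eq:FE}
\frac{Y(s)}{F(s)}=p^{-cs}\,\frac{\widetilde Y(-s)}{\widetilde F(-s)}
\end{equation}
for sufficiently negative $\sigma$, with ordinary Dirichlet series $\widetilde Y$ and $\widetilde F$. For a meromorphic function $Z$ we write $Z^{\#}(s)=\overline{Z(-\bar s)}$.

Let $n_0$ and $\tilde n_0$ be the least indices of non-zero coefficients of $F$ and $\widetilde F$, and put $M=n_0\tilde n_0$. Let $\cR\subset[1,\infty)$ be the set of finite products of the numbers $n/n_0$ with $n\geq n_0$. We set
\[
f(s)=\frac{n_0^{s}F(s)}{a(n_0)}=\sum_{r\in\cR}b(r)r^{-s},\qquad g(s)=\frac1{f(s)}=\sum_{r\in\cR}d(r)r^{-s}.
\]
Here $b(1)=1$. Fix $\sigma_0\geq1$ with $\sum_{r>1}|b(r)|r^{-\sigma_0}\leq\frac12$, so that both series converge absolutely for $\sigma\geq\sigma_0$.

We use two simple properties of $\cR$. First, an element $r\leq y$ has $O(\log y)$ factors greater than $1$, so all such $r$ have a common denominator of size $y^{O(1)}$. Hence there is $B\geq1$ such that, for $y\geq2$,
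\begin{equation}\label{eq:spacing}
|\cR\cap[1,y]|\leq y^{B},\qquad |\log(r/r')|\geq y^{-B}\quad\text{for distinct }r,r'\in\cR\cap[1,y].
\end{equation}
Second, if $p>n_0$, then
\begin{equation}\label{eq:val}
v_p(r)\geq0\quad\text{and}\quad r\geq(p/n_0)^{v_p(r)}\qquad(r\in\cR),
\end{equation}
because this holds for each generator.

\subsection{Coefficient Sums}
The next lemma rests on Littlewood's deduction of the Lindel\"of hypothesis from the Riemann hypothesis \cite[Section 14.2]{T}.

\begin{lem}\label{ltwo}
Put $y=T^{\delta/(4B)}$. As $T\to\infty$ in $\cT$, we have
\[
\sum_{r\leq y}\bigl(|b(r)|^2+|d(r)|^2\bigr)\leq y^{o(1)}.
\]
\end{lem}

\begin{proof}
Fix $0<\epsilon<1$, and let $|t-T|\leq3T^{\delta}$. By \eqref{eq:window}, $\log f$ is holomorphic in the open disc with centre $\sigma_0+1+it$ and radius $\sigma_0+1$. Its real part is at most $O(\log T)$ there, and $\log f\ll1$ on the concentric disc of radius $1$. The Borel--Carath\'eodory theorem gives $\log f\ll_\epsilon\log T$ on the concentric disc of radius $\sigma_0+1-\epsilon/2$. The three circles theorem then gives $\log f\ll_\epsilon(\log T)^{\theta}$, for some $\theta=\theta(\epsilon)<1$, on the disc of radius $\sigma_0+1-\epsilon$. Therefore
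\[
|f(s)|+|g(s)|\ll_\epsilon T^{\epsilon}\qquad(\sigma\geq\epsilon,\ |t-T|\leq3T^{\delta}).
\]

Let $W$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Its Mellin transform $\mathcal{W}(z)$ is holomorphic for $\Re z>0$ and decays faster than any power of $|\Im z|$. We have
\[
S(t):=\sum_{r}d(r)W(r/y)r^{-it}=\frac1{2\pi i}\int_{(\sigma_0)}g(z+it)\mathcal{W}(z)y^z\,dz.
\]
For $|t-T|\leq T^{\delta}$, we move the part $|\Im z|\leq T^{\delta}$ of the contour to $\Re z=\epsilon$ and get $S(t)\ll_\epsilon T^{2\epsilon}$. On the other hand, expanding the square and using \eqref{eq:spacing} gives
\[
\int_{T-T^{\delta}}^{T+T^{\delta}}|S(t)|^2\,dt=\bigl(2T^{\delta}+O(y^{2B})\bigr)\sum_r|d(r)W(r/y)|^2 .
\]
Since $y^{2B}=T^{\delta/2}$, we obtain $\sum_{r\leq y}|d(r)|^2\ll_\epsilon T^{4\epsilon}$. The same argument applies to $b(r)$.
\end{proof}

\begin{lem}\label{roots}
If $p$ is a Hecke prime, then $Q$ has no zeros in $|w|\leq1$.
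\end{lem}

\begin{proof}
There are no zeros on $|w|=1$. Suppose that $Q(1/\alpha)=0$ with $|\alpha|>1$. Then $N(1/\alpha)\neq0$. So for some $n$ coprime to $p$, the polynomial $N_n(w)=Q(w)\sum_ka(np^k)w^k$ does not vanish at $1/\alpha$. For large $k$, the coefficient of $w^k$ in
\[
\frac{Q(w)}{1-\alpha w}\sum_{j\geq0}a(np^j)w^j=\frac{N_n(w)}{1-\alpha w}
\]
is $N_n(1/\alpha)\alpha^k$. Hence $\max_{j\leq k}|a(np^j)|\gg|\alpha|^k$ for all large $k$, which contradicts Lemma \ref{ltwo}.
\end{proof}

\subsection{Comparing Two Expansions}

\begin{lem}\label{compare}
Let $Z_1$ and $Z_2$ be meromorphic on $\mathbb{C}$, with finitely many poles and polynomial growth in vertical strips. Suppose that $E=Z_1/F+Z_2/F^{\#}$ has no poles on the imaginary axis. Suppose also that for some $\sigma_1>0$ we have absolutely convergent expansions
\[
E(s)=\sum_{r\in\mathbb{Q}_{>0}}e^{\pm}(r)r^{-s}\qquad\text{on the lines }\sigma=\pm\sigma_1.
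\]
Then $e^+(r)=e^-(r)$ for all $r$.
\end{lem}

\begin{proof}
Let $T\in\cT$ be large. By \eqref{eq:window}, $E$ is holomorphic for $|t-T|\leq4T^{\delta}$. Let $T'=T\pm2T^{\delta}$. We apply Jensen's formula and the Borel--Carath\'eodory theorem to $f$ on discs of bounded radius about $\sigma_0+iT'$, where $|f|\geq\frac12$. As in \cite[Sections 3.9 and 9.6]{T}, this gives
\[
\log|F(s)|=\sum_{\rho}\log|s-\rho|+O(\log T)\qquad(|\sigma|\leq\sigma_1,\ |t-T'|\leq1),
\]
where the sum is over $O(\log T)$ zeros. Choose $t_\pm\in[T'-1,T'+1]$ at distance $\gg1/\log T$ from their ordinates. Since $|F^{\#}(\sigma+it)|=|F(-\sigma+it)|$, we get $E(\sigma+it_\pm)\ll\exp((\log T)^2)$ for $|\sigma|\leq\sigma_1$.

Fix $r$ and put $\tau=T^{\delta/2}$. We integrate $E(s)r^s\exp((s-iT)^2/\tau^2)$ around the rectangle $|\sigma|\leq\sigma_1$, $t_-\leq t\leq t_+$. The horizontal sides contribute $O(\exp(-T^{\delta}))$. The vertical sides can be extended to full lines with the same error, since $E$ is bounded on these lines. Integrating term by term, we obtain
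\[
\sum_{r'}\bigl(e^+(r')-e^-(r')\bigr)(r/r')^{iT}\exp\bigl(-\tfrac14\tau^2\log^2(r/r')\bigr)=o(1).
\]
By dominated convergence, the left-hand side tends to $e^+(r)-e^-(r)$ as $T\to\infty$ in $\cT$.
\end{proof}

\section{The Random Model}\label{sec:random}

In this section and the next, $p>M$ is a fixed Hecke prime, and
\[
G=\frac{D_pF}{F}=\frac{Y}{Q(p^{-s})F}.
\]
This function is meromorphic on $\mathbb{C}$. We extend $D_p$ to series over the positive rationals by $D_p(r^{-s})=v_p(r)r^{-s}$. Since $p\nmid n_0$, we have $G=g\,D_pf$ for large $\sigma$.

Let $X(\ell)$, for $\ell$ prime, be independent and uniformly distributed on the unit circle. We extend $X$ to a homomorphism on $\mathbb{Q}_{>0}$. The variables $X(r)$ are then orthonormal.

\begin{prop}\label{herglotz}
The function $G$ is holomorphic in $\sigma>0$, and $\Re G$ is bounded above there.
\end{prop}

\begin{proof}
Let $K=\deg N$, and put $h(s)=Q(p^{-s})f(s)=\sum_{r\in\cR}u(r)r^{-s}$. By Lemma \ref{rational}, $u(r)=0$ unless $v_p(r)\leq K$. Let $y\to\infty$ through the values in Lemma \ref{ltwo}. Then $\sum_{r\leq y}|u(r)|^2\leq y^{o(1)}$. We define
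\[
h_y(s,z)=\sum_{r\leq y}u(r)X(r)z^{v_p(r)}r^{-s},\qquad g_y(s,z)=\sum_{r\leq y}d(r)X(r)z^{v_p(r)}r^{-s},
\]
and
\[
\cE(s,z)=h_y(s,z)g_y(s,z)-Q\bigl(zX(p)p^{-s}\bigr).
\]
Since $hg=Q(p^{-s})$ and $\cR\subset[1,\infty)$, for large $y$ the Dirichlet polynomial $\cE$ involves only terms $r^{-s}$ with $y<r\leq y^2$.

Let $|z|=1$. By the Cauchy--Schwarz inequality and orthonormality, $\E|\cE(iv,z)|\leq y^{o(1)}$, uniformly in $z$ and in $v\in\mathbb{R}$. The function $y^s\cE(s,z)$ is bounded and holomorphic in $\sigma\geq0$, so it is the Poisson integral of its boundary values. Therefore
\begin{equation}\label{eq:small}
\E|\cE(s,z)|\leq y^{-\sigma+o(1)}\qquad(\sigma>0,\ |z|=1),
\end{equation}
uniformly. Write $\cE(s,z)=\sum_k\cE_k(s)z^k$. By \eqref{eq:val} there are $O(\log y)$ terms, and by Cauchy's formula each $\cE_k(s)$ satisfies the bound \eqref{eq:small}. Let $\mathcal{K}$ be a compact subset of $\sigma\geq2\epsilon$, where $\epsilon>0$. The maximum of $|\cE_k|$ on $\mathcal{K}$ is at most $(\pi\epsilon^2)^{-1}$ times the integral of $|\cE_k|$ over the $\epsilon$-neighbourhood of $\mathcal{K}$. Hence
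\[
\E\Bigl[\max_{s\in\mathcal{K},\,|z|\leq1}|\cE(s,z)|\Bigr]\leq y^{-\epsilon+o(1)}.
\]
By Lemma \ref{roots}, $|Q|$ has a positive lower bound on the closed unit disc. So, with probability tending to $1$,
\begin{equation}\label{eq:zerofree}
h_y(s,z)\neq0\qquad\text{for all }s\in\mathcal{K}\text{ and }|z|\leq1.
\end{equation}
On this event, and for $s\in\mathcal{K}$, the polynomial $h_y(s,\cdot)$ has at most $K$ zeros $\zeta$, all with $|\zeta|>1$. Thus
\begin{equation}\label{eq:half}
\Re\,\frac{\partial_zh_y(s,1)}{h_y(s,1)}=\sum_{\zeta}\Re\,\frac1{1-\zeta}\leq\frac K2 .
\end{equation}

Now let $\mathcal{K}_j=\{1/j\leq\sigma\leq j,\ |t|\leq j\}$. The event that $|X(\ell)-1|<1/j$ for all $\ell\leq j$ has positive probability, independent of $y$. So we can choose $y_j\geq j$ and a realization of $X$ in this event for which \eqref{eq:zerofree} holds with $\mathcal{K}=\mathcal{K}_j$. Let $\Gamma_j(s)$ be the resulting quotient $\partial_zh_{y_j}(s,1)/h_{y_j}(s,1)$. For large $\sigma$, dominated convergence gives $\Gamma_j(s)\to D_ph(s)/h(s)$.

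By \eqref{eq:half}, the functions $1/(K+1-\Gamma_j)$ are holomorphic, zero-free and bounded by $1$ on $\mathcal{K}_j$. By the theorems of Vitali and Hurwitz, they converge locally uniformly in $\sigma>0$ to a zero-free function. Hence $D_ph/h$ continues holomorphically to $\sigma>0$, with real part at most $K/2$. Finally,
\[
G=\frac{D_ph}{h}-\frac{wQ'(w)}{Q(w)},
\]
and the last term is bounded for $|w|\leq1$ by Lemma \ref{roots}.
\end{proof}

\begin{cor}\label{residues}
Every pole $i\gamma$ of $G$ on the imaginary axis is a zero of $F$. It is a simple pole, with residue $-m(\gamma)$ for some real $m(\gamma)>0$.
\end{cor}

\begin{proof}
The first assertion holds because $Y/Q(p^{-s})$ is holomorphic on the axis. Let $\beta(s-i\gamma)^{-k}$ be the leading term of $G$ at the pole. Proposition \ref{herglotz} gives $\Re(\beta e^{-ik\theta})\leq0$ for all $|\theta|<\pi/2$. This forces $k=1$ and $\beta<0$.
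\end{proof}

\section{The Summation Formula}\label{sec:summation}

We set $H=G+G^{\#}$. Since $m(\gamma)$ is real, the principal part of $G^{\#}$ at $i\gamma$ is $m(\gamma)/(s-i\gamma)$, and it cancels that of $G$. Thus $H$ has no poles on the imaginary axis. Let
\[
\Xi=\{a/a':\ a,a'\in\mathbb{N},\ a\mid M,\ a'\mid M\}.
\]
This finite set does not depend on $p$.

\begin{lem}\label{spectrum}
There is an absolutely convergent expansion
\[
H(it)=\sum_{k\in\mathbb{Z}}\sum_{\xi\in\Xi}\eta(k,\xi)(p^k\xi)^{-it}\qquad(t\in\mathbb{R}).
\]
\end{lem}

\begin{proof}
Let $\overline Q$, $Y^*$ and $F^*$ be obtained from $Q$, $\widetilde Y$ and $\widetilde F$ by conjugating the coefficients. Put
\[
E(s)=Q(p^{-s})\overline Q(p^{s})H(s)=\overline Q(p^s)\frac{Y(s)}{F(s)}+Q(p^{-s})\frac{Y^{\#}(s)}{F^{\#}(s)}.
\]
By \eqref{eq:FE}, for large $\sigma$ we have
\begin{equation}\label{eq:E}
E(s)=\overline Q(p^s)\frac{Y(s)}{F(s)}+Q(p^{-s})p^{cs}\frac{Y^{*}(s)}{F^{*}(s)}=\sum_{r\in\mathbb{Q}_{>0}}e(r)r^{-s}.
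\end{equation}
This series converges absolutely, and its support contains only finitely many $r$ below any given bound. Since $E=E^{\#}$, we also have $E(s)=\sum_r\overline{e(r)}\,r^{s}$ for sufficiently negative $\sigma$. Lemma \ref{compare} gives
\begin{equation}\label{eq:symm}
e(r)=\overline{e(1/r)}.
\end{equation}
In particular, the sum in \eqref{eq:E} is finite. We may assume that $E\neq0$.

Let $\ell\neq p$. For a non-zero series $Z=\sum_rz(r)r^{-s}$ whose indices have a common denominator, let $v_\ell(Z)$ be the least value of $v_\ell(r)$ on its support. These series form an integral domain. By considering the subseries on which the least value is attained, we see that $v_\ell(Z_1Z_2)=v_\ell(Z_1)+v_\ell(Z_2)$. Now \eqref{eq:E} shows that $v_\ell(EFF^*)\geq0$. Hence
\[
v_\ell(E)\geq-v_\ell(F)-v_\ell(F^*)\geq-v_\ell(n_0)-v_\ell(\tilde n_0)=-v_\ell(M).
\]
Together with \eqref{eq:symm}, this gives $|v_\ell(r)|\leq v_\ell(M)$ whenever $e(r)\neq0$. So every such $r$ has the form $p^k\xi$ with $\xi\in\Xi$. The lemma follows, because $H(it)=E(it)|Q(p^{-it})|^{-2}$ and $|Q|^{-2}$ has an absolutely convergent Fourier series on the unit circle.
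\end{proof}

We denote the part of this expansion with $k=0$ by
\[
\kappa(t)=\sum_{\xi\in\Xi}\eta(0,\xi)\,\xi^{-it}.
\]

\begin{prop}\label{formula}
Let $\psi$ be a real Schwartz function with $\widehat\psi$ supported in $|u|<\log(p/M)$. Then
\[
2\pi\sum_{\gamma}m(\gamma)\psi(\gamma)=\int_{-\infty}^{\infty}\kappa(t)\psi(t)\,dt,
\]
where $i\gamma$ runs over the poles of $G$ on the imaginary axis. The sum converges absolutely.
\end{prop}

\begin{proof}
Choose $C$ with $\Re G\leq C$ in $\sigma>0$. For large $\sigma$, the function $G=g\,D_pf$ is an absolutely convergent series in the $r^{-s}$ with $r\geq p/n_0$. In particular it is bounded there, and so it is bounded in every half-plane $\sigma\geq\epsilon>0$ by the Borel--Carath\'eodory theorem. Thus $\int G(z+it)\psi(t)\,dt$ is holomorphic in $\Re z>0$. It vanishes for large $\Re z$, by termwise integration, so it vanishes identically. Hence
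\begin{equation}\label{eq:mean}
\int\bigl(C-\Re G(\sigma+it)\bigr)\psi(t)\,dt=C\int\psi(t)\,dt\qquad(\sigma>0).
\end{equation}

The harmonic function $C-\Re G$ is non-negative in $\sigma>0$ and bounded as $\sigma\to\infty$. By Herglotz's theorem it is the Poisson integral of a positive measure $\mathfrak{n}$ with $\int(1+t^2)^{-1}d\mathfrak{n}(t)<\infty$. This measure is the vague limit of $(C-\Re G(\sigma+it))\,dt$ as $\sigma\to0^+$. Away from the poles we have $\Re G(it)=\frac12H(it)$. The principal part at $i\gamma$ contributes $m(\gamma)\sigma/(\sigma^2+(t-\gamma)^2)$ to $-\Re G$. Therefore
\[
\mathfrak{n}=\bigl(C-\tfrac12H(it)\bigr)dt+\pi\sum_\gamma m(\gamma)\boldsymbol{\delta}_\gamma,
\]
where $\boldsymbol{\delta}_\gamma$ is the unit mass at $\gamma$.

The left-hand side of \eqref{eq:mean} equals $\int(\psi*\mathcal{P}_\sigma)\,d\mathfrak{n}$, where $\mathcal{P}_\sigma$ is the Poisson kernel. Since $(\psi*\mathcal{P}_\sigma)(t)\ll_\psi(1+t^2)^{-1}$ uniformly for $\sigma\leq1$, it tends to $\int\psi\,d\mathfrak{n}$ as $\sigma\to0^+$. We conclude that
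\[
2\pi\sum_\gamma m(\gamma)\psi(\gamma)=\int H(it)\psi(t)\,dt.
\]
Finally we insert Lemma \ref{spectrum}. The terms with $k\neq0$ contribute nothing, since $|\log(p^k\xi)|\geq\log(p/M)$ for them.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We now let $p$ vary, and write $G_p$, $m_p$ and $\kappa_p$ for $G$, $m$ and $\kappa$.

\begin{prop}\label{nopoles}
For all but finitely many Hecke primes $p$, the function $G_p$ has no poles on the imaginary axis.
\end{prop}

\begin{proof}
Suppose that the positive measure $\mathfrak{m}_p=2\pi\sum_\gamma m_p(\gamma)\boldsymbol{\delta}_\gamma$ is non-zero for infinitely many Hecke primes $p$. By Corollary \ref{residues}, all these measures are supported on the closed discrete set $\mathcal{Z}=\{\gamma\in\mathbb{R}:F(i\gamma)=0\}$.

Fix a strictly positive Schwartz function $\psi_0$ with $\widehat{\psi_0}$ compactly supported. Proposition \ref{formula} with $\psi=\psi_0$ shows that $\kappa_p\neq0$ for the large primes $p$ in our sequence. We divide $\mathfrak{m}_p$ and $\kappa_p$ by the same positive number, so that the absolute values of the coefficients of $\kappa_p$ have sum $1$. Since $\Xi$ is a fixed finite set, we may pass to a subsequence along which $\kappa_p$ converges uniformly to a non-zero trigonometric polynomial $\kappa_\infty$. Proposition \ref{formula} then gives
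\begin{equation}\label{eq:limit}
\int\psi\,d\mathfrak{m}_p\longrightarrow\int\psi(t)\kappa_\infty(t)\,dt
\end{equation}
for every real Schwartz function $\psi$ with $\widehat\psi$ compactly supported.

Applying Proposition \ref{formula} to the translates of $\psi_0$, and using $|\kappa_p|\leq1$, we get
\[
\mathfrak{m}_p([x,x+1])\leq\frac{\int\psi_0(t)\,dt}{\min_{[0,1]}\psi_0}
\]
for all $x\in\mathbb{R}$ and all large $p$. So $\int\psi\,d\mathfrak{m}_p\ll\sup_t(1+t^2)|\psi(t)|$, uniformly in $p$. The functions with compactly supported Fourier transform are dense in the Schwartz space. Hence \eqref{eq:limit} holds for all real Schwartz functions. Taking $\psi$ supported outside $\mathcal{Z}$, we find that $\kappa_\infty$ vanishes outside $\mathcal{Z}$. Thus $\kappa_\infty=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p>M$ be a Hecke prime for which $G_p$ has no poles on the imaginary axis. Then $Y/F=Q(p^{-s})G_p$ has no poles there either. For large $\sigma$ we have
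\[
\frac{Y}{F}=Q(p^{-s})\,g\,D_pf=\sum_{r\in\cR}e^+(r)r^{-s}.
\]
For sufficiently negative $\sigma$, \eqref{eq:FE} gives an absolutely convergent expansion $Y/F=\sum_re^-(r)r^{-s}$ in which only finitely many $r\geq1$ occur. By Lemma \ref{compare} the two expansions agree, so both are finite. In view of \eqref{eq:val}, this means that $Y=R(w)F$ for some $R\in\K[w]$.

By Lemma \ref{rational} we have $Y=wN'-wQ'F$ and $QF=N$. Hence
\[
wQ(w)N'(w)=\bigl(R(w)+wQ'(w)\bigr)N(w)\qquad\text{in }\K[w].
\]
Let $\zeta$ be a zero of $N$ in an algebraic closure of $\K$. Since $\K$ has characteristic zero, $N'$ vanishes at $\zeta$ to lower order than $N$. Therefore $\zeta Q(\zeta)=0$. But $Q(\zeta)\neq0$, because $N$ and $Q$ are coprime. Also $\zeta\neq0$, because $N(0)=A_0$ contains the term $a(n_0)n_0^{-s}$. So $N$ has no zeros. Thus $N=A_0$ and $F=A_0/Q(p^{-s})$.

Undoing the shift of Section \ref{sec:normal} gives \eqref{eq:split}. The assertion about the zeros of $Q_p$ is Lemma \ref{roots}. By Proposition \ref{nopoles}, only finitely many Hecke primes have been excluded.
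\end{proof}

From now on we use the original normalization.

\begin{proof}[Proof of Corollary \ref{dichotomy}]
If (b) fails, then Theorem \ref{main} applies, and \eqref{eq:split} holds for all $p$ outside a finite set $S$. Comparing coefficients, we obtain
\begin{equation}\label{eq:product}
F(s)=F_S(s)\prod_{p\notin S}Q_p(p^{-s})^{-1},
\end{equation}
where $F_S$ is the subseries of $F$ over the integers whose prime factors all lie in $S$. For $p\in S$, let $Q_p$ be the polynomial $Q$ of Lemma \ref{rational}. Then $v_p$ is bounded on the support of $Q_p(p^{-s})F_S(s)$. So $P(s)=F_S(s)\prod_{p\in S}Q_p(p^{-s})$ is a Dirichlet polynomial, and (a) holds.
\end{proof}

\section{Proof of Theorem \ref{combinations}}\label{sec:comb}

We call two Euler products \emph{inequivalent} if their factors differ at infinitely many primes. The following lemma is due to Kaczorowski, Molteni and Perelli \cite{KMP}. We include its short proof.

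\begin{lem}\label{independent}
Pairwise inequivalent Euler products are linearly independent over $\mathbb{C}$.
\end{lem}

\begin{proof}
Let $b_j(n)$ be their coefficients. Suppose that there is a non-trivial relation $\sum_j\beta_jb_j(n)=0$, valid for all $n$ coprime to some integer $m$. Among all such relations, for all $m$, choose one with the fewest terms. It has at least two terms, since $b_j(1)=1$; say $\beta_1\beta_2\neq0$. Choose $p\nmid m$ and $k$ with $b_1(p^k)\neq b_2(p^k)$. Then
\[
\sum_j\beta_j\bigl(b_j(p^k)-b_1(p^k)\bigr)b_j(n)=0
\]
for all $n$ coprime to $mp$. This is a shorter non-trivial relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{combinations}]
Let $F=\sum_jP_jL_j$. By \eqref{eq:level}, after replacing $q$ by a multiple, every $P_jL_j$ lies in $\cF(\Delta,q)$. For large $p$, each $P_jL_j$ satisfies \eqref{eq:split} with the polynomial $Q_{j,p}$. By Lemma \ref{examples}(i) and (ii), all large primes are Hecke primes for $F$.

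Suppose that $F=0$, or that $F\neq0$ and (b) fails. Then \eqref{eq:product} holds for some finite set $S$: trivially in the first case, and by Theorem \ref{main} in the second. It continues to hold when $S$ is enlarged. Write
\[
L^S=\prod_{p\notin S}Q_p(p^{-s})^{-1},\qquad L_j^S=\prod_{p\notin S}Q_{j,p}(p^{-s})^{-1}.
\]
We enlarge $S$ so that it contains every prime dividing an index of some $P_j$, and so that each $L_j^S$ is either equal to $L^S$ or inequivalent to it. Equality holds for at most one $j$, so we may assume that $L_1^S$ is inequivalent to $L^S$.

The series $C_j=P_j\prod_{p\in S}Q_{j,p}(p^{-s})^{-1}$ are non-zero and are supported on integers with all prime factors in $S$. We have
\[
\sum_{j=1}^JC_jL_j^S=F_SL^S.
\]
Let $c_j(n)$ be the coefficients of $C_j$, and choose $n$ with $c_1(n)\neq0$. Comparing the terms whose index has $S$-part equal to $n$, we get
\[
\sum_{j=1}^Jc_j(n)L_j^S=a(n)L^S.
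\]
After collecting equal Euler products, this is a non-trivial linear relation among pairwise inequivalent ones, contrary to Lemma \ref{independent}. Hence $F\neq0$ and (b) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} L. Alon, A. Cohen and C. Vinzant, \emph{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. \textbf{286} (2024), 110226.

\bibitem{BT} A. R. Booker and F. Thorne, \emph{Zeros of $L$-functions outside the critical strip}, Algebra Number Theory \textbf{8} (2014), 2027--2042; corrected version, arXiv:1306.6362.

\bibitem{CG} J. B. Conrey and A. Ghosh, \emph{Tur\'an inequalities and zeros of Dirichlet series associated with certain cusp forms}, Trans. Amer. Math. Soc. \textbf{342} (1994), 407--419.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series I, II}, J. London Math. Soc. \textbf{11} (1936), 181--185, 307--312.

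\bibitem{F} D. W. Farmer, \emph{Currently there are no reasons to doubt the Riemann Hypothesis: the zeta function beyond the realm of computation}, arXiv:2211.11671.

\bibitem{G} F. Gon\c{c}alves, \emph{A classification of Fourier summation formulas and crystalline measures}, arXiv:2312.11185.

\bibitem{HLS} H. Hedenmalm, P. Lindqvist and K. Seip, \emph{A Hilbert space of Dirichlet series and systems of dilated functions in $L^2(0,1)$}, Duke Math. J. \textbf{86} (1997), 1--37.

\bibitem{JS} H. Jacquet and J. A. Shalika, \emph{On Euler products and the classification of automorphic representations I, II}, Amer. J. Math. \textbf{103} (1981), 499--558, 777--815.

\bibitem{KK} J. Kaczorowski and M. Kulas, \emph{On the non-trivial zeros off the critical line for $L$-functions from the extended Selberg class}, Monatsh. Math. \textbf{150} (2007), 217--232.

\bibitem{KMP} J. Kaczorowski, G. Molteni and A. Perelli, \emph{Linear independence in the Selberg class}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{21} (1999), 28--32.

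\bibitem{KS} P. Kurasov and P. Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. \textbf{61} (2020), 083501.

\bibitem{MM} M. R. Murty and V. K. Murty, \emph{Strong multiplicity one for Selberg's class}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 315--320.

\bibitem{R} M. Righetti, \emph{Zeros of combinations of Euler products for $\sigma>1$}, Monatsh. Math. \textbf{180} (2016), 337--356.

\bibitem{SW} E. Saias and A. Weingartner, \emph{Zeros of Dirichlet series with periodic coefficients}, Acta Arith. \textbf{140} (2009), 335--344.

\bibitem{Sh} G. Shimura, \emph{On modular forms of half integral weight}, Ann. of Math. (2) \textbf{97} (1973), 440--481.

\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Y} H. Yoshida, \emph{On calculations of zeros of various $L$-functions}, J. Math. Kyoto Univ. \textbf{35} (1995), 663--696.

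\end{thebibliography}

\end{document}
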